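# Boundary regularity of minimizing fractional harmonic maps and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study energy minimizing $s$-harmonic maps, $s<1/2$, with a Dirichlet condition outside a bounded domain of $\mathbb R^n$. For $s\le 0.47$, in every dimension and for every closed target, we prove that each blow-up at a boundary point is constant on either side of the boundary. As a consequence, minimizers into spheres, orthogonal and unitary groups and Grassmannians are of class $C^s$ in a uniform neighbourhood of the boundary. This is a nonlocal counterpart of the Schoen–Uhlenbeck boundary regularity theorem. In the plane we cover all $s<1/2$. In the remaining cases $n\ge3$, $0.47<s<1/2$, we bound the dimension of the boundary singular set by $n-3$. The proof rests on a new one-sided Pohozaev inequality and on a sum-of-squares identity that does not depend on the dimension.

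## 1. Introduction

In this paper, we ask whether the singularities of a minimizing fractional harmonic map can reach the boundary of its domain. For classical harmonic maps with regular boundary values they cannot, by a theorem of Schoen and Uhlenbeck [SU], extended to $p$-harmonic maps by Hardt and Lin [HL].

### The setup

Throughout, $n\ge1$ and $0<s<1/2$. The target $\mathcal N\subset\mathbb R^N$ is a smooth compact submanifold without boundary, possibly disconnected or finite. For $A\subset\mathbb R^n$ we set
$$
\mathcal E(u;A):=\iint_{\mathbb R^{2n}\setminus(A^c\times A^c)}|u(x)-u(y)|^2K(x,y)\,dx\,dy,\qquad K(x,y):=|x-y|^{-n-2s}.
$$

**Definition 1.1.** A measurable map $u:\mathbb R^n\to\mathcal N$ is *minimizing* in an open set $O$ if the following holds for every bounded open $A\subset O$: the energy $\mathcal E(u;A)$ is finite, and $\mathcal E(u;A)\le\mathcal E(w;A)$ for all $w:\mathbb R^n\to\mathcal N$ with $w=u$ outside $A$.

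From now on $\Omega$ is a bounded $C^{1,1}$ domain. Given $g:\mathbb R^n\setminus\Omega\to\mathcal N$, the direct method produces a map that is minimizing in $\Omega$ and equals $g$ outside.

Fractional harmonic maps originate in the work of Da Lio and Rivière [DLR]. Their interior theory in the supercritical range $n>2s$ is well developed. Partial regularity was proved by Millot and Sire [MS] for $s=1/2$, by Millot, Sire and Yu [MSY] on the line, and by Millot, Pegon and Schikorra [MPS] for spheres and all $s$. Finer interior estimates are in [HXZ, KNS].

At the boundary, continuity is known in the critical dimension [Sch, HM]. In higher dimensions, the Caffarelli–Silvestre extension turns the problem into one with a free boundary and a Dirichlet boundary. Duzaar and Grotowski [DG] treated such mixed problems under a restriction on the angle between the two parts. As Millot and Sire point out in [MS, Section 4], that result does not apply here, because the two parts meet tangentially. To our knowledge, boundary regularity of sphere-valued minimizers has remained open for every $n\ge2$ and every $s$.

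### The results

Let $H:=\{x_n>0\}$. For $p,q\in\mathcal N$, the *jump* $J_{p,q}$ is the map equal to $q$ in $H$ and to $p$ elsewhere. Three features of the problem shape our results.

- Jumps have locally finite energy and can be minimizing. They are the analogue of the stickiness of nonlocal minimal surfaces [DSV]. Hence boundary regularity fails for some targets.
- The classical proof moves the vertex of a homogeneous map into the domain, which lowers the energy because all the energy lies on one side. After extension, the energy lies on both sides. Moreover, any substitute for this argument must be exact on jumps.
- For $\mathcal N=\{\pm1\}$ a comparison principle is available [CRS]. For general targets there is none.

Full regularity will be proved in the range
$$
s\le0.47\quad\text{or}\quad n\le2. \tag{R}
$$
We do not treat $s\ge1/2$. Our local results use the following assumption.

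**(A)** The map $u$ is minimizing in $\Omega$, $x_0\in\partial\Omega$, and $g:=u|_{\mathbb R^n\setminus\Omega}$ is Lipschitz on $B_{R_0}(x_0)\setminus\Omega$.

By the *data* we mean $n,s,\mathcal N,\Omega,R_0$ and this Lipschitz constant. A *tangent map* at $x_0$ is an $L^2_{\rm loc}$ limit of $u(x_0+r_k\,\cdot)$ with $r_k\to0$, in coordinates where the inner normal at $x_0$ is $e_n$.

### 1.1. Main results for general targets

**Theorem 1.2.** *Assume (R) and (A).*

1. *Every sequence $r_k\to0$ has a subsequence producing a tangent map. Every tangent map is a jump $J_{g(x_0),q}$ that is minimizing in $H$.*
2. *If one tangent map is constant, then $u\in C^s$ in a neighbourhood of $x_0$.*

The core of the proof is a Liouville theorem.

**Theorem 1.3.** *Let $u$ be $0$-homogeneous, minimizing in $H$ and constant outside $H$. Assume that $s\le0.47$, or that $u$ depends only on $(x_1,x_n)$. Then $u$ is constant in $H$.*

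We call $\mathcal N$ *jump-free* if no one-dimensional jump $J_{p,q}:\mathbb R\to\mathcal N$ with $p\neq q$ is minimizing in $(0,\infty)$.

**Remark.** In the range (R), assumption (A) implies continuity at $x_0$ for all $\Omega$ and $u$ *if and only if* $\mathcal N$ is jump-free. Sufficiency follows from Theorem 1.2 and Lemma 2.4. For necessity, restrict a minimizing jump to a domain $\Omega\subset H$ whose boundary contains an open piece of $\partial H$. Thus the only obstruction to boundary regularity is one-dimensional.

### 1.2. Main results for jump-free targets

**Theorem 1.4.** *Assume (R), and let $\mathcal N$ be jump-free. Let $u$ be minimizing in $\Omega$ and equal to a Lipschitz map $g$ outside $\Omega$. Then*
$$
\|u\|_{C^s(\{\operatorname{dist}(\cdot,\partial\Omega)<d_0\})}\le C,
$$
*where $d_0>0$ and $C$ depend only on $n,s,\mathcal N,\Omega$ and $\operatorname{Lip}(g)$.*

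The exponent $s$ is the one that is optimal for the linear Dirichlet problem [RS1]. Outside (R) we obtain only a partial result.

**Theorem 1.5.** *Let $n\ge3$ and $0<s<1/2$, and let $\mathcal N$, $u$, $g$ be as in Theorem 1.4. There is a closed set $\Sigma\subset\partial\Omega$ with $\dim_{\mathcal H}\Sigma\le n-3$ such that $u\in C^s$ near every point of $\partial\Omega\setminus\Sigma$.*

### 1.3. Applications to spheres and matrix manifolds

**Theorem 1.6.** *The following targets are jump-free for all $s<1/2$: the spheres $\mathbb S^{N-1}$ with $N\ge2$; the groups $SO(m)$ and $U(m)$; the real and complex Grassmannians, realized as sets of orthogonal projections; and finite products of these.*

**Corollary 1.7.** *Assume (R). Let $u$ be a minimizer into $\mathbb S^{N-1}$, $N\ge2$, with Lipschitz exterior datum. Then the singular set of $u$ is a compact subset of $\Omega$. If $n=2$, it is finite.*

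## 2. Preliminaries

Constants $C$ depend on $n,s,\mathcal N$, and also on the data when (A) is assumed. We write $\Pi(q)$ for the orthogonal projection onto $T_q\mathcal N$, and $\pi_{\mathcal N}$ for the nearest point projection. By compactness,
$$
|(I-\Pi(q))(q'-q)|\le C|q'-q|^2\qquad(q,q'\in\mathcal N). \tag{2.1}
$$
We often use that $\iint_{A\times A^c}K\le Cr^{n-2s}$ for $A=B_r$ and $A=H\cap B_r$, which holds because $2s<1$. Our excess functional, which includes a tail term, is
$$
\mathrm{Ex}(u,q;x_0,r):=r^{2s}\int_{\mathbb R^n}\frac{|u(x)-q|^2}{(r+|x-x_0|)^{n+2s}}\,dx .
$$
We omit $x_0$ when it is the origin.

### 2.1. Linear estimates

Put $\langle v,\phi\rangle:=\iint(v(x)-v(y))\cdot(\phi(x)-\phi(y))K\,dx\,dy$. We normalize $(-\Delta)^s$ so that $(-\Delta)^sv=f$ in $A$ means $\langle v,\phi\rangle=\int f\cdot\phi$ for all $\phi\in C_c^\infty(A)$.

**Lemma 2.1.**

1. *Let $O\in\{\mathbb R^n,H\}$. Suppose that $\mathcal E(v;B_1)<\infty$, $\mathrm{Ex}(v,0;1)\le1$, $(-\Delta)^sv=0$ in $O\cap B_1$, and $v=0$ in $B_1\setminus O$. Then $\|v\|_{C^s(B_{1/2})}\le C$. If $O=\mathbb R^n$, then also $\|\nabla v\|_{L^\infty(B_{1/2})}\le C$.*
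2. *Let $v\in H^s(\mathbb R^n)$ vanish outside $\Omega$, and let $(-\Delta)^sv=f\in L^{2n/s}(\Omega)$ in $\Omega$. Then $\|v\|_{C^s(\mathbb R^n)}\le C(n,s,\Omega)\|f\|_{L^{2n/s}(\Omega)}$.*

Part 1 combines local boundedness [DKP] with the interior and boundary estimates of [RS1] and [FR, Chapter 2]. Part 2 is [RS2, Proposition 1.4(iii)], extended from continuous $f$ by density.

### 2.2. The extension

Let $a:=1-2s\in(0,1)$. We write $\mathbf x=(x,z)\in\mathbb R^{n+1}_+$, and $\mathbf B_r^+$ for the upper half ball. The extension [CS] of a bounded map $u$ is
$$
U(x,z):=c_{n,s}\,z^{2s}\int_{\mathbb R^n}\frac{u(y)\,dy}{(|x-y|^2+z^2)^{(n+2s)/2}} . \tag{2.2}
$$
It solves $\operatorname{div}(z^a\nabla U)=0$ and has trace $u$. Set $\mathbf E(V;r):=\int_{\mathbf B_r^+}z^a|\nabla V|^2$.

We recall the following from [MPS, Section 2]. If $\mathcal E(u;B_{2r})<\infty$, then $\mathbf E(U;r)\le C\mathcal E(u;B_{2r})$. If, in addition, $\Phi\in H^1(\mathbb R^{n+1}_+,z^a)$ vanishes outside $\mathbf B_r^+$ and has trace $\phi$, then
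$$
\int z^a\nabla U\cdot\nabla\Phi=c_0\langle u,\phi\rangle,\qquad \int z^a|\nabla\Phi|^2\ge c_0\langle\phi,\phi\rangle,
$$
with $c_0=c_0(n,s)>0$. Consequently,
$$
\mathbf E(U+\Phi;r)-\mathbf E(U;r)\ge c_0\big(\mathcal E(u+\phi;B_r)-\mathcal E(u;B_r)\big). \tag{2.3}
$$

### 2.3. Almost minimizers

**Definition 2.2.** Let $O\in\{\mathbb R^n,H\}$, $\delta\ge0$ and $R\in(0,\infty]$. The class $\mathcal M_O(\delta,R)$ consists of the maps $u:\mathbb R^n\to\mathcal N$ such that, for all finite $r\le R$,
$$
\mathcal E(u;B_r)<\infty,\qquad \mathcal E(u;B_r)\le\mathcal E(w;B_r)+\delta r^n
$$
whenever $w:\mathbb R^n\to\mathcal N$ equals $u$ outside $O\cap B_r$. If $O=H$, we also require that $u$ equals a constant, always denoted by $p$, outside $H$.

Replacing $B_r$ by $O\cap B_r$ in the two energies gives the same class. In particular, $\mathcal M_H(0,\infty)$ consists of the minimizers in $H$ that are constant outside $H$. If $u\in\mathcal M_O(\delta,R)$, then $u(r\,\cdot)\in\mathcal M_O(\delta r^{2s},R/r)$.

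**Lemma 2.3.** *Assume (A), with $x_0=0$ and inner normal $e_n$, and put $p=g(0)$. There are $\Lambda,r_0>0$, depending only on the data, and a map $\tilde u\in\mathcal M_H(\Lambda,r_0)$, equal to $p$ outside $H$, with the following properties. The maps $u$ and $\tilde u$ have the same tangent maps at $0$. For $r\le r_0$,*
$$
\mathrm{Ex}(\tilde u,p;r)\le C\,\mathrm{Ex}(u,p;r)+Cr^{2s},\qquad \mathrm{Ex}(u,p;r)\le C\,\mathrm{Ex}(\tilde u,p;r)+Cr^{2s}. \tag{2.4}
$$

*Proof.* Near $0$ we have $\Omega=\{x_n>h(x')\}$, where $h(0)=0$ and $|\nabla h(x')|\le C\min\{1,|x'|\}$ on $\mathbb R^{n-1}$. The map $\Psi(x):=(x',x_n+h(x'))$ is bi-Lipschitz and preserves measure. Fix a small $R_1$. Define $\tilde u:=u\circ\Psi$ on $H\cap B_{R_1}$ and $\tilde u:=p$ elsewhere. Then
$$
|\tilde u-u\circ\Psi|\le C\min\{1,|x|\},\qquad |K(\Psi x,\Psi y)-K(x,y)|\le C\min\{1,|x|+|y|\}\,K(x,y). \tag{2.5}
$$
The first bound gives (2.4). Since $\Psi(r\,\cdot)/r\to\mathrm{id}$ locally uniformly, it also gives the claim on tangent maps.

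Let $2r\le R_1$ and $A=H\cap B_r$. For $w:A\to\mathcal N$, let $F(w)$ be the energy in $\Psi(A)$ of $w\circ\Psi^{-1}$ extended by $u$. Let $\tilde F(w)$ be the energy in $A$ of $w$ extended by $\tilde u$. The two are finite simultaneously, and we compare them using (2.5).

Pairs $x\in A$, $|y|>2r$ contribute to the difference at most
$$
Cr^n\int\min\{1,|y|\}|y|^{-n-2s}dy\le Cr^n .
$$
The remaining pairs contribute at most $Cr\tilde F(w)+Cr\iint_{A\times H^c}K$. Hence
$$
|F(w)-\tilde F(w)|\le Cr\tilde F(w)+Cr^n .
$$
Now $\tilde u|_A$ minimizes $F$, and $\tilde F(p)\le Cr^{n-2s}$. Thus $\tilde F(\tilde u)\le Cr^{n-2s}$ for $r\le r_0$, if $r_0$ is small. For every $w$ with $\tilde F(w)\le\tilde F(\tilde u)$ we conclude that $\tilde F(\tilde u)\le\tilde F(w)+Cr^n$. ∎

### 2.4. Jumps

**Lemma 2.4.** *A jump $J_{p,q}$ on $\mathbb R^n$ is minimizing in $H$ if and only if the corresponding jump on $\mathbb R$ is minimizing in $(0,\infty)$.*

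*Proof.* Let $n\ge2$. Polar coordinates give
$$
\mathcal E(w;A)=\tfrac12\int_{\mathbb S^{n-1}}\int_{e^\perp}\mathcal E\big(w(\xi+\cdot\,e);\{t:\xi+te\in A\}\big)\,d\xi\,de ,
$$
with one-dimensional energies on the right. On almost every line, $J_{p,q}$ restricts to a translated or reflected one-dimensional jump. This proves sufficiency.

Conversely, suppose that a one-dimensional competitor $w$ lowers the energy by $\gamma>0$. By scaling, we may assume that it differs from the jump only in $(0,1)$. Replace $J_{p,q}$ by $w(x_n)$ in $A_\ell=(-\ell,\ell)^{n-1}\times(0,1)$, and let $S=\mathbb R^{n-1}\times(0,1)$. Integrating out the horizontal variables, we see that the energy changes by at most
$$
-c\gamma\ell^{n-1}+C\iint_{A_\ell\times(S\setminus A_\ell)}K\le-c\gamma\ell^{n-1}+C\ell^{n-2}.
$$
This is negative for large $\ell$. ∎

## 3. Decay estimates

In this section, we reduce boundary regularity to the classification of homogeneous minimizers. The scheme is that of [SU]. As for nonlocal minimal surfaces [CRS], the condition $2s<1$ lets us cut and paste competitors.

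**Lemma 3.1.** *Let $u\in\mathcal M_O(\delta,2r)$ and $q\in\mathcal N$, with $q=p$ if $O=H$. Then*
$$
\mathcal E(u;B_r)\le Cr^{n-2s}\,\mathrm{Ex}(u,q;r)+C\delta r^n .
$$

*Proof.* We may take $r=1$. For $\rho\in(1,2)$, compare $u$ with the map equal to $q$ in $B_\rho$ and to $u$ elsewhere:
$$
\mathcal E(u;B_1)\le2\int_{B_\rho^c}|u(y)-q|^2\int_{B_\rho}K(x,y)\,dx\,dy+2^n\delta .
$$
The inner integral is at most $C(|y|-\rho)^{-2s}$, and at most $C|y|^{-n-2s}$ if $|y|>3$. Averaging in $\rho$ gives the claim. ∎

From now on we fix $\beta:=s-s/(8n)$.

**Lemma 3.2.** *There is $\epsilon_0>0$ with the following property. Let $u$ and $q$ be as in Lemma 3.1, and suppose that*
$$
\epsilon^2:=\mathrm{Ex}(u,q;r)+\epsilon_0^{-1}\delta r^{2s}\le\epsilon_0^2 .
$$
*Then for every $\rho\le r$ there is $q_\rho\in\mathcal N$, equal to $p$ if $O=H$, such that $\mathrm{Ex}(u,q_\rho;\rho)\le C(\rho/r)^{2\beta}\epsilon^2$.*

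*Proof.* It suffices to find $\theta\in(0,1/2)$ and $\epsilon_0$ such that the following holds. If $u\in\mathcal M_O(\delta,2)$, $\mathrm{Ex}(u,q;1)\le\epsilon^2\le\epsilon_0^2$ and $\delta\le\epsilon_0\epsilon^2$, then $\mathrm{Ex}(u,q';\theta)\le\theta^{2\beta}\epsilon^2$ for some $q'\in\mathcal N$, with $q'=p$ if $O=H$. Indeed, this statement can be iterated because $\theta^{2s}\le\theta^{2\beta}$.

Fix $\theta$, and suppose that the statement fails along $u_k$, $q_k\to q$, $\epsilon_k\to0$ and $\delta_k=o(\epsilon_k^2)$. Put $v_k=(u_k-q_k)/\epsilon_k$. Then $\mathrm{Ex}(v_k,0;1)\le1$, and $\mathcal E(v_k;B_1)\le C$ by Lemma 3.1. Along a subsequence, $v_k\to v$ strongly in $L^2(B_1)$, and weakly with respect to both of these quadratic forms. By (2.1), $v$ takes values in $T_q\mathcal N$. If $O=H$, then $v=0$ outside $H$.

Let $e\in T_q\mathcal N$. Choose $Z\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ tangent to $\mathcal N$ with $Z(q)=e$, and let $\Xi_t$ be its flow. For scalar $\phi\in C_c^\infty(O\cap B_1)$ and $t\in\mathbb R$, put $w_k(x)=\Xi_{t\epsilon_k\phi(x)}(u_k(x))$. Then
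$$
\frac{w_k(x)-w_k(y)}{\epsilon_k}=v_k(x)-v_k(y)+t(\phi(x)-\phi(y))Z(u_k(x))+O(\epsilon_k)\big(|v_k(x)-v_k(y)|+|\phi(x)-\phi(y)|\big).
$$
Moreover, $Z(u_k)\to e$ boundedly and locally in measure. Almost minimality therefore gives, in the limit,
$$
0\le2t\langle v,\phi e\rangle+t^2|e|^2\langle\phi,\phi\rangle\qquad\text{for all }t .
$$
Hence $(-\Delta)^sv=0$ in $O\cap B_1$.

By Lemma 2.1, $|v(0)|\le C$ and $|v(x)-v(0)|\le C|x|^s$ in $B_{1/2}$. Also $v(0)=0$ if $O=H$. With $q_k'=\pi_{\mathcal N}(q_k+\epsilon_kv(0))=q_k+\epsilon_kv(0)+o(\epsilon_k)$, we obtain
$$
\limsup_k\epsilon_k^{-2}\mathrm{Ex}(u_k,q'_k;\theta)\le C\theta^{2s}\Big(\int_{B_{1/2}}\frac{|x|^{2s}\,dx}{(\theta+|x|)^{n+2s}}+1\Big)\le C\theta^{2s}\log\frac1\theta .
$$
The constant does not depend on $\theta$, so this is a contradiction for small $\theta$. ∎

We now reach the optimal exponent. As in the interior argument of [KNS, Section 4], the quadratic term becomes a harmless right-hand side once the local Hölder exponent exceeds $s$.

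**Proposition 3.3.** *There are $\epsilon_1,r_1>0$, depending only on the data, with the following property. If (A) holds and $\mathrm{Ex}(u,g(x_0);x_0,r)\le\epsilon_1$ for some $r\le r_1$, then $\|u\|_{C^s(B_{r/16}(x_0))}\le C$. Here $C$ depends only on the data and on a lower bound for $r$.*

*Proof. Step 1: Hölder continuity.* For $\bar x\in\partial\Omega\cap B_r(x_0)$ we have $\mathrm{Ex}(u,g(\bar x);\bar x,r)\le C(\epsilon_1+r^2)$. If $\epsilon_1$ and $r_1$ are small, Lemmas 2.3 and 3.2 at $\bar x$ give
$$
\mathrm{Ex}(u,g(\bar x);\bar x,\rho)\le C(\epsilon_1+r^{2s})(\rho/r)^{2\beta}\qquad(\rho\le r). \tag{3.1}
$$
Let $x\in B_{r/2}(x_0)$, let $d=\operatorname{dist}(x,\partial\Omega)$, and let $\bar x$ be a nearest boundary point. For $\rho\ge d/2$, the bound (3.1) also holds with centre $x$. For $\rho<d/2$ and $x\in\Omega$, we apply Lemma 3.2 with $O=\mathbb R^n$ and $\delta=0$, starting at the scale $d/2$. For $\rho<d/2$ and $x\notin\Omega$, the map $u$ is Lipschitz on $B_\rho(x)$. Campanato's criterion now gives $u\in C^\beta(B_{r/4}(x_0))$. From here on, constants may depend on $r$.

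*Step 2: the right-hand side.* The variations $\pi_{\mathcal N}(u+t\phi)$ show that $\langle u,\Pi(u)\phi\rangle=0$ for $\phi\in C_c^\infty(\Omega;\mathbb R^N)$. By (2.1), it follows that $(-\Delta)^su=f$ in $\Omega$, where
$$
|f(x)|\le Ce(x),\qquad e(x):=\int|u(x)-u(y)|^2K(x,y)\,dy .
$$
Let $x\in\Omega\cap B_{r/8}(x_0)$, $d=\operatorname{dist}(x,\partial\Omega)$ and $B=B_{d/4}(x)$. By Step 1 and Lemma 3.1,
$$
\int_{B\cap B_\rho(y)}e\le C\rho^{n-2s+2\beta}\qquad\text{for all balls }B_\rho(y).
$$
Let $I$ be the Riesz potential solving $(-\Delta)^sI=f\mathbf 1_B$. Summing over dyadic annuli, we get $|I|\le Cd^{2\beta}$ and $[I]_{C^{2\beta}(\mathbb R^n)}\le C$.

The function $h=u-u(x)-I$ is $s$-harmonic in $B$, and $\mathrm{Ex}(h,0;x,d/4)\le Cd^{2\beta}$. Lemma 2.1 gives $|\nabla h|\le Cd^{\beta-1}$ in $B_{d/8}(x)$. Therefore
$$
|u(y)-u(x)|\le Cd^{-\beta}|y-x|^{2\beta}\qquad\text{for }|y-x|\le d/8 .
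$$
Since $\beta<s<2\beta$, this bound and Step 1 imply $e(x)\le Cd^{2\beta-2s}=Cd^{-s/(4n)}$. Hence $f\in L^{2n/s}(\Omega\cap B_{r/8}(x_0))$.

*Step 3: conclusion.* Let $\bar g:\mathbb R^n\to\mathbb R^N$ be a bounded Lipschitz extension of $g|_{B_{R_0}(x_0)\setminus\Omega}$. Let $\zeta\in C_c^\infty(B_{r/8}(x_0))$ equal $1$ on $B_{r/16}(x_0)$. Then $v=\zeta(u-\bar g)\in H^s(\mathbb R^n)$ vanishes outside $\Omega$. In $\Omega$,
$$
(-\Delta)^sv=\zeta f+2\int(\zeta(x)-\zeta(y))u(y)K(x,y)\,dy-(-\Delta)^s(\zeta\bar g).
$$
The last two terms are bounded because $2s<1$. We conclude by Lemma 2.1(2). ∎

The next two lemmas produce homogeneous blow-ups. We write $\partial_r$ for the radial derivative in $\mathbb R^{n+1}$.

**Lemma 3.4.** *If $u\in\mathcal M_H(\delta,R)$ with $R<\infty$, then*
$$
\int_{\mathbf B^+_{R/4}}z^a|\mathbf x|^{2s-n}|\partial_rU|^2\,d\mathbf x\le C(1+\delta R^{2s}).
$$

*Proof.* Put $\Theta(r)=r^{2s-n}\mathbf E(U;r)$. By Lemma 3.1, $\Theta(r)\le C(1+\delta R^{2s})$ for $r\le R/4$. For almost every such $r$, compare $U$ in $\mathbf B_r^+$ with $U(r\mathbf x/|\mathbf x|)$. The trace of this map is $\mathcal N$-valued and equals $p$ outside $H$. Let $S_r$ be the upper hemisphere of radius $r$. By (2.3),
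$$
\mathbf E(U;r)\le\frac r{n-2s}\int_{S_r}z^a\big(|\nabla U|^2-|\partial_rU|^2\big)+c_0\delta r^n .
$$
Equivalently, $\Theta'(r)\ge r^{2s-n}\int_{S_r}z^a|\partial_rU|^2-C\delta r^{2s-1}$. It remains to integrate in $r$. ∎

**Lemma 3.5.** *Let $u_k\in\mathcal M_H(\delta_k,R_k)$ with $\delta_k\to0$ and $R_k\to\infty$. A subsequence converges almost everywhere to some $u_0\in\mathcal M_H(0,\infty)$. If $\int z^a|\partial_rU_k|^2\to0$ on every half annulus centred at $0$, then $u_0$ is $0$-homogeneous.*

*Proof.* By Lemma 3.1, $(u_k)$ is bounded in $H^s_{\rm loc}$, which gives the subsequence. Let $A=H\cap B_r$, and let $w=u_0$ outside $A$. Put $w_k=w$ in $A$ and $w_k=u_k$ elsewhere. Since $K$ is integrable on $A\times A^c$, dominated convergence gives $\mathcal E(w_k;A)\to\mathcal E(w;A)$. By Fatou's lemma, $\mathcal E(u_0;A)\le\mathcal E(w;A)$.

Finally, $U_k\to U_0$ locally smoothly in $\{z>0\}$ by (2.2). So the last assumption gives $\partial_rU_0=0$. ∎

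## 4. Regularity at the boundary

In Sections 4.1 and 4.2, $n\ge2$ and $u\in\mathcal M_H(0,\infty)$ is $0$-homogeneous.

### 4.1. A one-sided Pohozaev inequality

Write $\mathbf x=(x_1,x'',x_n,z)$ with $x''\in\mathbb R^{n-2}$. In the variables $(x_1,x_n,z)$ we use Mercator coordinates:
$$
(x_1,x_n,z)=R\,(T,\ \omega\cos\varphi,\ \omega\sin\varphi),\qquad T:=\tanh\tau,\quad\omega:=\frac1{\cosh\tau},
$$
where $\tau\in\mathbb R$ and $\varphi\in(0,\pi)$. The set $H$ corresponds to $\varphi=0$ and its complement to $\varphi=\pi$. Put $\varrho:=R\omega=(x_n^2+z^2)^{1/2}$ and $\sigma:=x''/R$. Note that $\omega'=-T\omega$ and $T'=\omega^2=1-T^2$.

The Euclidean metric is $dR^2+|dx''|^2+R^2\omega^2(d\tau^2+d\varphi^2)$. Hence
$$
z^a|\nabla U|^2d\mathbf x=R^a\omega^a\sin^a\!\varphi\,\big(|U_\tau|^2+|U_\varphi|^2+\omega^2|\mathsf DU|^2\big)\,dR\,dx''\,d\tau\,d\varphi, \tag{4.1}
$$
where $|\mathsf DU|^2=R^2(|U_R|^2+|\nabla_{x''}U|^2)$. By homogeneity, $U=U(\tau,\varphi,\sigma)$ and $|\mathsf DU|^2=|\nabla_\sigma U|^2+|\sigma\cdot\nabla_\sigma U|^2$.

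Define a finite measure and an operator on $\mathbb R^{n-2}$ by
$$
d\nu:=(1+|\sigma|^2)^{-\frac{n-2s}2}d\sigma,\qquad \mathsf B:=-\Delta_\sigma-(\sigma\cdot\nabla_\sigma)^2+(1+a)\,\sigma\cdot\nabla_\sigma .
$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\nu;\mathbb R^N)$. Consider smooth functions whose iterated derivatives along $\partial_{\sigma_i}$ and $\sigma\cdot\nabla_\sigma$ are bounded. On these, $\mathsf B$ is symmetric and $(\mathsf Bf,f)=\int|\mathsf Df|^2d\nu$. Indeed, the cut-offs $\chi(\sigma/\ell)$ produce no error as $\ell\to\infty$, because $\nu$ is finite. If $n=2$, then $\nu$ is a unit mass and $\mathsf B=0$.

With $\kappa:=\omega^2\mathsf B$, the equation $\operatorname{div}(z^a\nabla U)=0$ reads
$$
\frac1{\sin^a\varphi}\big(\sin^a\!\varphi\;U_\varphi\big)_\varphi=LU,\qquad Lf:=-f''+aTf'+\kappa f, \tag{4.2}
$$
where primes denote $\tau$-derivatives. For functions of $(\tau,\sigma)$ we introduce the nonnegative form
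$$
Q(f,h):=\int_{\mathbb R}\big[a(f',h')+(\kappa f,h)\big]\,\omega\,d\tau,\qquad Q(f):=Q(f,f).
$$
For a radial weight $\eta$ we have
$$
\int\eta(|\mathbf x|)F(\sigma)R^a\,dR\,dx''=c_\eta\int F\,d\nu,\qquad c_\eta:=\int_0^\infty\eta(r)r^{n-1-2s}dr. \tag{4.3}
$$
Since $\omega\le\omega^a$, it follows from (4.1) that $\int_0^\pi\sin^a\!\varphi\,Q(U)\,d\varphi\le C\,\mathbf E(U;1)<\infty$.

**Lemma 4.1.** *We have* $\displaystyle\int_0^\pi\cos\varphi\,\sin^a\!\varphi\;Q(U)\,d\varphi\le0$.

*Proof. Step 1: the vector field.* Put
$$
m(\tau):=2s\int_0^\tau\omega^{1+2s},\qquad G:=\omega^{2s}+m\sinh\tau .
$$
Then $G'=m\cosh\tau$, and
$$
G''-aTG'=2sG,\qquad G-G''=a\,\omega^{2s},\qquad G-TG'=\omega^{2s}. \tag{4.4}
$$
We use the field
$$
X:=-\cos\varphi\;G'\,\partial_\tau-\sin\varphi\;G\,\partial_\varphi
=m\,(x_1e_n-x_ne_1)+\omega^{2s}\,\frac z\varrho\,(z\,e_n-x_ne_{n+1}).
$$
The function $m$ is bounded and $|\nabla\tau|=1/\varrho$. Therefore $|\nabla m|\le1/R$ and $|\nabla\omega^{2s}|\le1/\varrho$, and the Cartesian formula shows that $X$ is Lipschitz. It also shows that
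$$
X\cdot\mathbf x=0,\qquad|X^{n+1}|\le z,\qquad X^n\ge0,
$$
the last because $m$ and $x_1$ have the same sign.

*Step 2: the variation.* Take $\eta\in C_c^\infty((0,1))$ with $\eta\ge0$ and $\eta\not\equiv0$. For small $t>0$, the map $\Phi_t=\mathrm{id}+t\eta(|\mathbf x|)X$ is a bi-Lipschitz homeomorphism of $\overline{\mathbb R^{n+1}_+}$. It preserves $\{z=0\}$ and does not decrease $x_n$. So the trace of $U\circ\Phi_t^{-1}$ is $\mathcal N$-valued and equals $p$ outside $H$.

By (2.3), the right derivative of $\mathbf E(U\circ\Phi_t^{-1};1)$ at $t=0$ is nonnegative. The terms containing $\eta'$ vanish, because $X\cdot\mathbf x=0$ and $\partial_rU=0$. Thus
$$
0\le\int\eta\,z^a\Big[|\nabla U|^2\Big(\operatorname{div}X+\frac{aX^{n+1}}z\Big)-2\sum_{i,j}\partial_iU\cdot\partial_jU\,\partial_iX^j\Big]d\mathbf x. \tag{4.5}
$$

*Step 3: computation.* We evaluate this first variation in the coordinates of (4.1). Let $w=\omega^a\sin^a\varphi$, and let $\operatorname{div}_2$ be the flat divergence in $(\tau,\varphi)$. The density in (4.5) is $\eta R^a$ times
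$$
\operatorname{div}_2(wX)\big(|U_\tau|^2+|U_\varphi|^2\big)-2w\!\!\sum_{i,j\in\{\tau,\varphi\}}\!\!U_i\cdot U_j\,\partial_iX^j+\operatorname{div}_2(\omega^2wX)\,|\mathsf DU|^2 .
$$
By (4.4),
$$
\operatorname{div}_2(wX)=-2wG\cos\varphi,\qquad\operatorname{div}_2(\omega^2wX)=-2\omega^{2+2s}w\cos\varphi .
$$
Moreover,
$$
\partial_\tau X^\tau=-G''\cos\varphi,\qquad\partial_\varphi X^\varphi=-G\cos\varphi,\qquad\partial_\tau X^\varphi+\partial_\varphi X^\tau=0 .
$$
All terms containing $U_\varphi$ cancel. Since $\omega^a\omega^{2s}=\omega$, what remains is
$$
-2\cos\varphi\,\sin^a\!\varphi\;\omega\,\big(a|U_\tau|^2+\omega^2|\mathsf DU|^2\big).
$$
The claim follows from (4.5) and (4.3). ∎

### 4.2. The Liouville theorem

The factor $\cos\varphi$ in Lemma 4.1 changes sign. We will show that, for a nontrivial map, its positive part always prevails.

Call a smooth function $f(\tau,\sigma)$ *tame* if $f$ and all its iterated derivatives along $\partial_\tau$, $\omega\partial_{\sigma_i}$ and $\omega\,\sigma\cdot\nabla_\sigma$ are bounded.

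**Lemma 4.2.** *Let $f$ be tame. Assume that $s\le0.47$ or that $\mathsf Bf=0$. Then*
$$
\mathcal J(f):=Q(f,Lf)+2s\,Q(f)\ge c(s)\,Q(f),\qquad c(s)>0 .
$$

*Proof.* Write $\int^*F:=\int_{\mathbb R}F\,\omega\,d\tau$. Tameness justifies all integrations by parts below. From $(\omega T)'=\omega(1-2T^2)$, $(\omega^3)'=-3T\omega^3$ and $(\omega^3T)'=\omega^3(1-4T^2)$, we get
$$
\begin{aligned}
2\int^*T(f',f'')&=-\int^*(1-2T^2)\|f'\|^2,\\
2\int^*T(\kappa f,f')&=-\int^*(1-4T^2)(\kappa f,f),\\
-\int^*(\kappa f,f'')&=\int^*(\kappa f',f')+\frac32\int^*(1-4T^2)(\kappa f,f).
\end{aligned}\tag{4.6}
$$
Another integration by parts gives
$$
Q(f,Lf)=\int^*\big(-af''+aTf'+\kappa f,\ -f''+aTf'+\kappa f\big).
$$
Expanding and using (4.6), we find
$$
\begin{aligned}
\mathcal J(f)=\int^*\Big[&a\|f''\|^2+\|\kappa f\|^2+(1+a)(\kappa f',f')\\
&+a(1+s-T^2)\|f'\|^2+\big(2+s-(8-4s)T^2\big)(\kappa f,f)\Big].
\end{aligned}\tag{4.7}
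$$
If $\mathsf Bf=0$, this gives $\mathcal J(f)\ge sQ(f)$.

In general, put $\lambda=\sqrt a$ and $b=(5\lambda-2)/3$. By (4.6), we have the two nonnegative quantities
$$
\begin{aligned}
S_1&:=\int^*\|-\lambda f''+\lambda bTf'+\kappa f\|^2\\
&=\int^*\Big[a\|f''\|^2+\|\kappa f\|^2+2\lambda(\kappa f',f')+a\big(b(1-2T^2)+b^2T^2\big)\|f'\|^2\\
&\hspace{5em}+\lambda(3-b)(1-4T^2)(\kappa f,f)\Big],\\
S_2&:=\int^*\big(\kappa(f'-\tfrac32Tf),\,f'-\tfrac32Tf\big)=\int^*\Big[(\kappa f',f')+\big(\tfrac32-\tfrac{15}4T^2\big)(\kappa f,f)\Big].
\end{aligned}
$$
In $\mathcal J(f)-S_1-(1-\lambda)^2S_2$, the first three terms of (4.7) cancel. The two remaining coefficients are affine in $T^2$. Evaluating them at $T^2=0$ and $T^2=1$, with $s=(1-\lambda^2)/2$, we obtain
$$
\begin{aligned}
\mathcal J(f)=S_1+(1-\lambda)^2S_2&+(1-\lambda)\int^*\Big[\frac{13+3\lambda}6(1-T^2)+\frac{59\lambda-11}{18}T^2\Big]a\|f'\|^2\\
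&+(1-\lambda)\int^*\Big[\frac{3+\lambda}3(1-T^2)+\frac{21\lambda-5}4T^2\Big](\kappa f,f).
\end{aligned}
$$
If $0<s\le0.47$, then $1>\lambda\ge\sqrt{0.06}>5/21>11/59$. Both brackets are then bounded below by a positive constant. ∎

*Proof of Theorem 1.3.* The case $n=1$ is trivial, so let $n\ge2$. If $u$ depends only on $(x_1,x_n)$, then $\mathsf BU=0$. Hence Lemma 4.2 is available under either hypothesis. Put
$$
W:=\frac{U-p}{\sin^{2s}\varphi}=c_{n,s}\,\varrho^{2s}\int_H\frac{u(y)-p}{|\mathbf x-(y,0)|^{n+2s}}\,dy .
$$

Fix $\varphi_0\in(0,\pi/2)$. For $\varphi\ge\varphi_0$, the point $\mathbf x$ has distance at least $\varrho\sin\varphi_0$ from $H\times\{0\}$. Therefore $|\nabla^jW|\le C(j,\varphi_0)\varrho^{-j}$ there. On $0$-homogeneous functions,
$$
\partial_\varphi=x_n\partial_z-z\partial_n,\quad\partial_\tau=\varrho(\omega\partial_1-T\partial_\varrho),\quad\omega\partial_{\sigma_i}=\varrho\,\partial_{x_i''},\quad\omega\,\sigma\cdot\nabla_\sigma=-\varrho(T\partial_1+\omega\partial_\varrho).
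$$
The $j$-th derivatives of the coefficients of these fields are $O(\varrho^{1-j})$. Thus $W$ and its $\varphi$-derivatives are tame, uniformly for $\varphi\in[\varphi_0,\pi)$. In particular, $M(\varphi):=Q(W)$ is smooth on $(0,\pi)$, and $dM/d\varphi$ is bounded near $\pi$.

Let $\mu:=\sin^{1+2s}\varphi$. The function $\psi=\sin^{2s}\varphi$ satisfies $(\sin^a\!\varphi\,\psi_\varphi)_\varphi=-2s\sin^a\!\varphi\,\psi$. Hence (4.2) becomes $\mu^{-1}(\mu W_\varphi)_\varphi=LW+2sW$. By Lemma 4.2,
$$
(\mu M_\varphi)_\varphi=2\mu\big(Q(W_\varphi)+\mathcal J(W)\big)\ge2c(s)\,\mu M\ge0. \tag{4.8}
$$
Since $\mu M_\varphi\to0$ as $\varphi\to\pi$, the function $M$ is nonincreasing.

On the other hand, $\sin^a\!\varphi\,Q(U)=\mu M$. So Lemma 4.1 says that
$$
\int_0^{\pi/2}\mu\cos\varphi\,\big(M(\varphi)-M(\pi-\varphi)\big)\,d\varphi\le0 .
$$
The integrand is nonnegative, so it vanishes, and $M$ is constant. Then (4.8) forces $M=0$. Thus $U$ depends only on $\varphi$, and its trace is constant on $H$. ∎

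### 4.3. Proofs of the main theorems

*Proof of Theorem 1.2.* Let $\tilde u$ be given by Lemma 2.3. Then $\tilde u(r_k\,\cdot)\in\mathcal M_H(\Lambda r_k^{2s},r_0/r_k)$. The integral in Lemma 3.4 is scale invariant, and it is finite for $\tilde u$. Hence the radial energy of the rescaled maps tends to zero on every half annulus.

By Lemma 3.5, a subsequence converges to a $0$-homogeneous element of $\mathcal M_H(0,\infty)$. By Theorem 1.3, this limit is a jump. If it is constant, then $\mathrm{Ex}(u,g(x_0);x_0,r_k)\to0$ by dominated convergence, and Proposition 3.3 applies. ∎

*Proof of Theorem 1.4.* By Proposition 3.3, it suffices to find $r_*>0$, depending only on the data, with the following property: for each $x_0\in\partial\Omega$, some $r\in[r_*,r_1]$ satisfies $\mathrm{Ex}(u,g(x_0);x_0,r)\le\epsilon_1$.

Suppose there is no such $r_*$. Then there are minimizers $u_k$ with the same data, and boundary points $x_k$, for which this excess is larger than $\epsilon_1$ for all $r\in[k^{-2k},r_1]$. Let $\tilde u_k$ be the maps given by Lemma 2.3 at $x_k$.

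The shells $\{k^{-2j-1}<|\mathbf x|<k^{-2j+1}\}$, $1\le j\le k$, are disjoint. For large $k$, one of them contributes at most $C/k$ to the integral in Lemma 3.4. Let $\rho_k=k^{-2j}$ be the corresponding radius. By Lemma 3.5 and Theorem 1.3, a subsequence of $\tilde u_k(\rho_k\,\cdot)$ converges to a minimizing jump. This jump is constant, by Lemma 2.4 and because $\mathcal N$ is jump-free. By (2.4), the excess of $u_k$ at $(x_k,\rho_k)$ tends to zero, a contradiction. ∎

*Proof of Theorem 1.5.* Let $\Sigma$ be the set of $x\in\partial\Omega$ such that $\mathrm{Ex}(u,g(x);x,r)>\epsilon_1$ for all $r\le r_1$. By Proposition 3.3, $u\in C^s$ near every other boundary point. In particular, $\Sigma$ is closed.

For $v\in\mathcal M_H(0,\infty)$, let $\Sigma(v)$ be the set of $x\in\partial H$ such that $\inf_{r>0}\mathrm{Ex}(v,p;x,r)>0$. By Lemma 3.2, this infimum is then at least $\epsilon_0^2$. The excess passes to the limit under blow-up. So limits of rescaled points of $\Sigma$, or of $\Sigma(v)$, belong to the corresponding set of the tangent map. As in the proof of Theorem 1.2, boundary tangent maps are homogeneous elements of $\mathcal M_H(0,\infty)$.

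We can now apply Federer's dimension reduction [Sim, Appendix A]. Suppose that $\mathcal H^t(\Sigma)>0$ for some $t>n-3$. Blowing up at a point of positive upper $\mathcal H^t_\infty$-density gives a homogeneous $v_0$ with $\mathcal H^t(\Sigma(v_0))>0$.

Suppose that $v_j$ has these properties and is invariant along a $j$-dimensional subspace $V\subset\partial H$, with $j\le n-3$. Since $\mathcal H^t(V)=0$, we can blow up $v_j$ at a density point of $\Sigma(v_j)\setminus V$. The result $v_{j+1}$ has the same properties and one more invariant direction.

After a rotation, $v_{n-2}$ depends only on $(x_1,x_n)$. By Theorem 1.3 it is a jump, and by Lemma 2.4 it is constant. This contradicts $\Sigma(v_{n-2})\ne\emptyset$. ∎

## 5. Applications to spheres, matrix manifolds and minimal partitions

Interior jumps into spheres were excluded in [MSY]. At the boundary only one side of the jump can be varied. The following criterion handles this situation.

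**Lemma 5.1.** *Suppose that for any distinct $p,q\in\mathcal N$ there is a nonconstant $C^1$ curve $\gamma:[0,1]\to\mathcal N$ with $\gamma(0)=q$ and $(\gamma-p)\cdot(\gamma-q)\le0$. Then $\mathcal N$ is jump-free.*

*Proof.* Suppose that $J=J_{p,q}$ is minimizing in $(0,\infty)$, with $p\ne q$. Let $w_t$ equal $\gamma(t)$ on $(0,1)$ and $J$ elsewhere. The interval $(0,1)$ has the same interaction $c=\int_0^1\int_{-\infty}^0K$ with each of the two adjacent half-lines. Hence
$$
\begin{aligned}
\mathcal E(w_t;(0,1))-\mathcal E(J;(0,1))&=2c\big(|\gamma(t)-p|^2+|\gamma(t)-q|^2-|p-q|^2\big)\\
&=4c\,(\gamma(t)-p)\cdot(\gamma(t)-q)\le0 .
\end{aligned}
$$
So every $w_t$ is minimizing in $(0,1)$. Its Euler–Lagrange equation says that
$$
x^{-2s}(\gamma(t)-p)+(1-x)^{-2s}(\gamma(t)-q)\perp T_{\gamma(t)}\mathcal N\qquad\text{for }0<x<1 .
$$
Multiplying by $(1-x)^{2s}$ and letting $x\to1$, we find $\gamma(t)-q\perp\gamma'(t)$. Therefore $|\gamma-q|$ is constant. Since $\gamma(0)=q$, the curve is constant, a contradiction. ∎

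*Proof of Theorem 1.6.* We check the hypothesis of Lemma 5.1. On a round sphere, take a shortest arc from $q$ to $p$. Its interior points see the chord $[p,q]$ at an angle of at least $\pi/2$, which is the required inequality. In a product, move in one factor where $p$ and $q$ differ.

In $SO(m)$ and $U(m)$ we may assume, after applying isometries, that $p=I$ and that $q$ is block diagonal. The blocks are planar rotations or unit complex numbers, and possibly a final entry $1$. A nontrivial block ranges over a round circle, and we move it to the identity along a shortest arc. The other blocks do not contribute to $(\gamma-p)\cdot(\gamma-q)$.

Finally, consider two distinct orthogonal projections of equal rank. By the decomposition into principal angles, they have a common invariant plane on which they restrict to distinct projections of rank one. Such projections form a round circle in the real case and a round $2$-sphere in the complex case. We again move in this block only. ∎

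*Proof of Corollary 1.7.* By [MPS, Theorem 1.3], $u$ is smooth in $\Omega$ outside the relatively closed set of points near which it is not continuous. That set is locally finite in $\Omega$ when $n=2$. By Theorems 1.4 and 1.6, it stays at positive distance from $\partial\Omega$. ∎

Theorem 1.2 also applies to targets that are not jump-free. If $\mathcal N=\{q_1,\dots,q_m\}$ is finite, minimizers are nonlocal minimal partitions with surface tensions $|q_i-q_j|^2$. Their interior regularity is studied in [GM]. Suppose that (R) holds and that the exterior datum consists of a single phase near $x_0\in\partial\Omega$. Then in every blow-up at $x_0$, one phase fills the whole inner half-space. In particular, no blow-up contains a junction or an interface transversal to the boundary.

We end with the limits of the method. The number $0.47$ is not optimal, since the proof of Lemma 4.2 works for $s<208/441$. However, for $n\ge3$ that lemma is false when $s$ is close to $1/2$. To see this, take
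$$
f=e^{3\tau/2}\chi(\tau/\ell)h(\sigma),
$$
with nonzero $\chi\in C_c^\infty((1,2))$ and nonzero $h\in C_c^\infty(\mathbb R^{n-2})$. At $s=1/2$ and for large $\ell$, the right-hand side of (4.7) has the sign of $\frac94-\frac72<0$, and it depends continuously on $s$. We do not know whether the set $\Sigma$ in Theorem 1.5 can be nonempty for $0.47<s<1/2$.
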